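\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GRA}{\mathrm{GRA}}
\newcommand{\dcap}{\mathbin{\dot\cap}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}{\overline}

\title{A short proof of the complexity classification\\ of ordered fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Jaakkola's classification of nine ordered fragments of first-order logic by the complexity of satisfiability. No normal forms are used: every small model is the inverse image of a given model under a map between tuples. For ordered logic with equality this yields models of linear size.
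\end{abstract}

\section{Introduction}

In an ordered fragment of first-order logic, the arguments of an atom have to follow the order in which they were quantified. For example, the sentence
\[\forall v_1\exists v_2\,(R(v_1,v_2)\land\forall v_3\,(v_2=v_3\lor S(v_1,v_2,v_3)))\]
belongs to ordered logic with equality, but it would not if we replaced $R(v_1,v_2)$ with $R(v_2,v_1)$. Herzig \cite{Herzig} placed the satisfiability problem of ordered logic in \textsc{Pspace} by translating it into modal logic. Yin and Pascucci \cite{YP} have since simplified and extended this translation. The related fluted logic is \textsc{Tower}-complete \cite{PST}.

Jaakkola \cite{J} classified the complexity of several variants of these two logics, and showed in particular that ordered logic with equality is \textsc{Pspace}-complete. The purpose of this article is to prove his whole classification, stated below as Theorem~\ref{main}, more simply.

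The upper bounds in \cite{J} start by converting the input into a normal form. A model is then filled in by first serving the existential requirements without conflicts and then completing the remaining tuples, while keeping each new tuple similar to an old one. We retain only the last idea. We write down a map $h$ from new tuples to old ones, and let a relation hold of $\ov b$ exactly when it held of $h(\ov b)$. If types record the truth values of subterms, each operator asks for one simple property of $h$. For ordered logic with equality, the construction reduces to choosing one injection for each tuple. The two fragments with swap for which we prove upper bounds need one more ingredient, a lemma on labelled graphs which serves them both.

The lower bounds in \cite{J} go through four modal logics and two further tiling encodings. We use one direct reduction for each complexity class. We also show that the small model construction given in \cite{J} for ordered logic with swap cannot work as written, although the complexity result is correct (Remark~\ref{sharp}).

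Several ingredients are known. Reading tuples as the nodes of a tree underlies Herzig's translation, and our maps are relatives of the bisimulations of Bednarczyk and Jaakkola \cite{BJ}. The graph lemma is a version of the construction of Gr\"adel, Kolaitis and Vardi \cite{GKV} for two-variable logic, in the spirit of the small substructures of Kiero\'nski and Otto \cite{KO}. We prove it in full. From the literature we use only Savitch's theorem, the recursive enumerability of first-order validity, and the hardness of propositional satisfiability, quantified Boolean formulas and two tiling problems \cite{BGG,Pap}.

\section{Algebraic presentation of the logics}

We use the general relation algebras of \cite{J,JK}. Vocabularies consist of relation symbols of positive arity, and domains are non-empty. The \textbf{terms} of $\GRA(\mathcal F)$ are built from relation symbols and the $0$-ary constants $\top$ and $\bot$ with the operators in $\mathcal F$. A $k$-ary term $\cP$ defines a $k$-ary relation in each structure $\fA$, and we write $\fA\models\cP(\ov a)$ if $\ov a$ belongs to it. The operators have the following meanings.
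\begin{center}
\begin{tabular}{ll}
$(\neg\cP)(\ov a)$ & not $\cP(\ov a)$\\
$(\cP\cap\cQ)(\ov a)$ & $\cP(\ov a)$ and $\cQ(\ov a)$\\
$(\exists\cP)(\ov a)$ & $\cP(\ov ab)$ for some $b$\\
$(E\cP)(\ov abc)$ & $\cP(\ov abc)$ and $b=c$\\
$(s\cP)(\ov abc)$ & $\cP(\ov acb)$\\
$(p\cP)(\ov ab)$ & $\cP(b\ov a)$\\
$C(\cP,\cU)(\ov ab)$ & $\cP(\ov ab)$ and $\cU(b)$, where $\cU$ is unary\\
$(\cP\dcap\cQ)(\ov a)$ & $\cP$ and $\cQ$ hold of the suffixes of $\ov a$ of their arities\\
$(\exists_1\cP)(a)$ & $\cP(a\ov b)$ for some $\ov b$, where $\cP$ is at least binary\\
$\exists_0\cP$ & $\cP(\ov a)$ for some $\ov a$, where $\cP$ is at least unary
\end{tabular}
\end{center}
The arity of $\cP\dcap\cQ$ is the larger of the two arities, so $\cap$ is a special case of $\dcap$. In \cite{J} the arguments of $C$ may come in either order, and an operator applied to terms of unsuitable arity returns its argument or $\bot$. Such applications can be removed from the inside out, so we assume that there are none. The operator $I$ of \cite{J} abbreviates $\exists E$. We define $\cup$, $\to$ and $\forall=\neg\exists\neg$ as usual.

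A term is \textbf{satisfiable} if it defines a non-empty relation in some structure. By prefixing projections we may assume that the input term $\cT$ is $0$-ary. By inserting $\exists_1$ we may assume that $\exists_0$ is applied only to unary terms. Throughout, $r$ is the largest arity of a symbol in $\cT$, and the \textbf{size} $n$ of $\cT$ is $r$ plus the number of occurrences of symbols and operators. No subterm has arity above $r$.

\section{The fragments and their complexity}

Ordered logic is $\GRA(\neg,\cap,\exists)$ and fluted logic is $\GRA(\neg,\dcap,\exists)$. Their one-dimensional versions have $\exists_1$ and $\exists_0$ in place of $\exists$. The following theorem is Table 1 of \cite{J}, together with bounds on the size of models.

\begin{theorem}\label{main}
The satisfiability problem for $\GRA(\mathcal F)$ has the complexity shown below. Where a model size is given, every satisfiable term has a model of at most that size.
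\begin{center}
\upshape
\begin{tabular}{|c|l|l|c|}
\hline
 & $\mathcal F$ & complexity & model size\\
\hline
1 & $E,\neg,\cap,\exists_1,\exists_0$ & \textsc{NP}-complete & $n^2$\\
2 & $E,\neg,\cap,\exists$ & \textsc{Pspace}-complete & $n$\\
3 & $s,\neg,C,\cap,\exists$ & \textsc{NexpTime}-complete & $2^{O(n^2)}$\\
4 & $E,\neg,C,\cap,\exists$ & \textsc{NexpTime}-complete & $2^{O(n)}$\\
5 & $s,E,\neg,C,\cap,\exists$ & \textsc{NexpTime}-hard & \\
6 & $s,E,\neg,\dcap,\exists_1,\exists_0$ & \textsc{NexpTime}-complete & $2^{O(n)}$\\
7 & $p,\neg,\cap,\exists$ & $\Pi^0_1$-complete & \\
8 & $p,\neg,\dcap,\exists_1,\exists_0$ & $\Pi^0_1$-complete & \\
9 & $s,\neg,\dcap,\exists$ & $\Pi^0_1$-complete & \\
\hline
\end{tabular}
\end{center}
In row 2 the problem becomes \textsc{NP}-complete if arities are bounded by a constant.
\end{theorem}

The \textsc{NexpTime} upper bounds follow from the model sizes, since we can guess a structure and evaluate all subterms on all tuples of length at most $r$. The $\Pi^0_1$ upper bounds hold because terms translate effectively into first-order logic. The \textsc{NP} lower bounds follow by reading a propositional formula as a unary term and projecting it. The remaining claims are proved in Sections 5 to 8.

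\section{Types and pull-backs}

This section contains the two tools used in the model constructions. Fix a term $\cT$ without $p$ and a model $\fA$ of $\cT$. The \textbf{type} $\tp(\ov a)$ of a tuple over $A$ is the set of subterms of $\cT$ of arity $|\ov a|$ that hold of $\ov a$ in $\fA$. We write $\ov a^{\,s}$ for $\ov a$ with its last two entries exchanged.

Let $h$ send each tuple of length at most $r$ over a non-empty set $B$ to a tuple of the same length over $A$. The \textbf{pull-back} of $\fA$ along $h$ is the structure $\fB$ with domain $B$ in which $\ov b\in R^\fB$ iff $h(\ov b)\in R^\fA$.

\begin{lemma}\label{pull}
Suppose that $h$ satisfies those of the following conditions whose operators occur in $\cT$, for all tuples $\ov b$ of suitable length.
\begin{itemize}
\item[$(E)$] $h(\ov b)$ ends in two equal entries iff $\ov b$ does.
\item[$(s)$] $h(\ov b^{\,s})$ and $h(\ov b)^s$ have the same type.
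\item[$(C)$] For each subterm $C(\cP,\cU)$, the term $\cU$ holds of the last entry of $h(b_1\dots b_k)$ iff it holds of $h(b_k)$.
\item[$(\dcap)$] If $\ov c$ is a suffix of $\ov b$, then $h(\ov c)$ has the type of the equally long suffix of $h(\ov b)$.
\item[$(\exists)$] A subterm $\exists\cP$, $\exists_1\cP$ or $\exists_0\cP$ holds of $h(\ov b)$ iff $\cP$ holds of $h(\ov b\ov c)$ for some $\ov c$ over $B$.
\end{itemize}
Then the pull-back $\fB$ is a model of $\cT$.
\end{lemma}
\begin{proof}
We show by induction on subterms that $\fB\models\cP(\ov b)$ iff $\fA\models\cP(h(\ov b))$. Symbols, constants, $\neg$ and $\cap$ are immediate. For each other operator, unfold its definition in $\fB$, apply the induction hypothesis, and then apply its condition. For instance, $\fB\models(s\cP)(\ov b)$ iff $\fB\models\cP(\ov b^{\,s})$ iff $\fA\models\cP(h(\ov b^{\,s}))$ iff $\fA\models\cP(h(\ov b)^s)$.
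\end{proof}

The second tool is needed only for the swap. Let $V$ be a set of at most $m$ labels with an involution $t\mapsto t^{-1}$. A \textbf{labelling} of a set $A$ is a map $e\colon A^2\to V$ with $e(b,a)=e(a,b)^{-1}$. The \textbf{palette} of $a\in A$ is $\{e(a,b)\mid b\ne a\}$.

\begin{lemma}\label{graph}
Let $e$ be a labelling of $A$, and let $A_0\subseteq A$ be finite and non-empty. There are a set $B$ with $A_0\subseteq B\subseteq A$ and $|B|\le 11m^3|A_0|$, and a labelling $e'$ of $B$, such that $e'$ agrees with $e$ on $A_0^2$ and on the diagonal, and each element of $B$ has the same palette under $e'$ as it had in $A$ under $e$.
\end{lemma}
\begin{proof}
Let $N_t$ be the set of elements whose palette contains $t^{-1}$. Start with $K=A_0$, and as long as some $N_t\setminus K$ is non-empty and has fewer than $3m$ elements, add it to $K$. Each $t$ is used at most once, so $|K|\le|A_0|+3m^2$. For each $t$ with $N_t\not\subseteq K$ we can now choose $y_{t,0},y_{t,1},y_{t,2}\in N_t\setminus K$, with all the chosen elements distinct. Let $B$ consist of $K$, the elements $y_{t,j}$, and one element $a\neq b$ with $e(b,a)=t$ for each $b\in K$ and each $t$ in its palette. Then $|B|\le(m+1)|K|+3m\le 11m^3|A_0|$.

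Give $y_{t,j}$ the level $j\in\mathbb Z_3$, and give the other elements of $B\setminus K$ level $0$. Whenever $b\in B\setminus K$ has level $j$, the label $t$ is in its palette and $N_t\not\subseteq K$, put
\[e'(b,y_{t,j+1})=t\qquad\text{and}\qquad e'(y_{t,j+1},b)=t^{-1}.\]
All other pairs keep their labels. No pair is relabelled twice, since the levels tell which of its elements is $y_{t,j+1}$, and this element determines $t$.

No palette gains a label, because $y_{t,j+1}\in N_t$. Now let $t$ be in the old palette of $b\in B$. If $b\in K$ or $N_t\subseteq K$, then $e(b,a)=t$ for some $a\in B\setminus\{b\}$ such that $a$ or $b$ lies in $K$, and this pair keeps its label. Otherwise $t$ is supplied by the relabelling.
\end{proof}

We apply the lemma to the following labels of tuples over $A$:
\[\ell(a)=\tp(a),\qquad \ell(\ov uab)=\bigl(\tp(a),\tp(\ov uab),\tp(\ov uba),\tp(b)\bigr).\]
Tuples of a given length have at most $m:=4^n$ labels. For fixed $\ov u$, the map $(a,b)\mapsto\ell(\ov uab)$ is a labelling of $A$, with reversal as the involution.

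\section{Ordered logic with equality}

We begin with rows 2 and 4, whose model sizes come from the same construction.

\begin{theorem}\label{eq}
A satisfiable term of $\GRA(E,\neg,C,\cap,\exists)$ with $q$ occurrences of $\exists$ and $c$ occurrences of $C$ has a model with at most $(q+1)2^c$ elements.
\end{theorem}
\begin{proof}
Let $\fA\models\cT$. The \emph{colour} of an element records which second arguments of $C$ in $\cT$ hold of it, so there are at most $2^c$ colours. Form $B\subseteq A$ by taking $q+1$ elements of each colour, or all of them if there are fewer.

We define $h$ by induction on length, so that $\ov b$ and $h(\ov b)$ end in elements of the same colour. The empty tuple is sent to itself. Suppose that $h(b_1\dots b_k)=a_1\dots a_k$ with $k<r$. Let $W\subseteq A$ consist of $a_k$ (if $k>0$) and one witness for each subterm $\exists\cP$ that holds of $\ov a$. In each colour, $W$ has no more elements than $B$, and $B$ has no more than $A$. Hence there is a colour-preserving injection $g\colon B\to A$ whose image contains $W$ and which sends $b_k$ to $a_k$ (if $k>0$). Put
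\[h(\ov bb)=\ov a\,g(b)\qquad\text{for all } b\in B.\]
Condition $(E)$ holds because $g(b)=a_k$ iff $b=b_k$. Condition $(C)$ holds because colours are preserved, and $(\exists)$ holds because the image of $g$ contains the witnesses. Lemma~\ref{pull} applies.
\end{proof}

\begin{corollary}
Satisfiability for $\GRA(E,\neg,\cap,\exists)$ is in \textsc{Pspace}, and it is in \textsc{NP} for bounded arities.
\end{corollary}
\begin{proof}
Guess a domain $B$ of size at most $q+1\le n$, and view the tuples of length at most $r$ as a tree in which the children of $\ov b$ are the tuples $\ov bb$. A model on $B$ amounts to an assignment of truth values to the $|\ov b|$-ary subterms at each node $\ov b$ which obeys the definitions of the constants and operators and makes $\cT$ true at the root. These conditions relate a node only to itself and its children. As in Ladner's algorithm \cite{Ladner}, we guess and check the assignment depth first, storing only the values at the current branch and its children. This takes polynomial space, and $\textsc{NPspace}=\textsc{Pspace}$. For bounded $r$ the whole tree has polynomial size.
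\end{proof}

All the remaining lower bounds use the following device. A $j$-ary term $\cP$ is \textbf{padded} to arity $k\ge j$ by taking a fresh $k$-ary symbol $\cP'$ and adding the conjunct
\[\forall^j\bigl((\cP\to\forall^{k-j}\cP')\cap(\neg\cP\to\forall^{k-j}\neg\cP')\bigr).\]
It says that $\cP'(\ov a\ov b)$ holds iff $\cP(\ov a)$ does.

\begin{lemma}
Satisfiability for $\GRA(\neg,\cap,\exists)$ is \textsc{Pspace}-hard.
\end{lemma}
\begin{proof}
Given a quantified Boolean formula $Q_1x_1\dots Q_kx_k\,\varphi$, take an $i$-ary symbol $X_i$ for each $i$, pad it to arity $k$, and require $\forall^{i-1}(\exists X_i\cap\exists\neg X_i)$. These conjuncts have a model on $\{0,1\}$, where $X_i(a_1\dots a_i)$ means $a_i=1$. In each of their models, choosing $a_i$ after $a_1,\dots,a_{i-1}$ amounts to choosing the truth value of $X_i(a_1\dots a_i)$, and both values are available. So the further conjunct $Q_1\dots Q_k\,\varphi(X_1',\dots,X_k')$ holds iff the given formula is true.
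\end{proof}

\section{Further extensions of ordered logic}

We first prove the lower bounds in rows 3 to 6. Given a finite set of tiles and two binary relations $\mathsf H$ and $\mathsf V$ on it, a \textbf{tiling} of a grid assigns tiles to its points so that horizontal neighbours are related by $\mathsf H$ and vertical neighbours by $\mathsf V$. Given also a word of $k$ tiles, it is \textsc{NexpTime}-hard to decide whether the torus $\mathbb Z_{2^k}\times\mathbb Z_{2^k}$ has a tiling whose first row begins with that word \cite[Section 6.1]{BGG}.

\begin{theorem}\label{hard}
Satisfiability is \textsc{NexpTime}-hard for $\GRA(s,\neg,\cap,\exists)$ and $\GRA(\neg,C,\cap,\exists)$, even with at most binary symbols.
\end{theorem}
\begin{proof}
We use the standard encoding in which unary symbols give each element a position on the torus, written in binary, and a tile. Consider
\[\forall x\exists y\,\psi_1\land\forall x\exists y\,\psi_2\land\forall x\forall y\,\chi.\]
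Here $\psi_1$ and $\psi_2$ say that the position of $y$ is the right, respectively upper, neighbour of the position of $x$. The formula $\chi$ says that $x$ has exactly one tile, that this tile agrees with the given word, and that $x$ and $y$ have equal tiles if their positions are equal and matching tiles if their positions are neighbours. All three are Boolean combinations of unary atoms, of polynomial size. Every position occurs in every model, so the sentence is satisfiable iff the tiling exists.

To obtain a term, pad each unary symbol $P$ to a binary symbol $P'$. Replace $P(x)$ with $P'$, and replace $P(y)$ with either $sP'$ or $C(P'\cup\neg P',P)$.
\end{proof}

This covers row 6 as well, since on terms of arity at most two $\exists$ is $\exists_1$ or $\exists_0$. We turn to the model size in row 3. The construction follows that of Theorem~\ref{eq}, but looks one entry ahead.

\begin{theorem}\label{swap}
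A satisfiable term of $\GRA(s,\neg,C,\cap,\exists)$ has a model of size $2^{O(nr)}$.
\end{theorem}
\begin{proof}
Let $\fA\models\cT$ and $M=11m^4$, and let $B=\{\tp(a)\mid a\in A\}\times\{1,\dots,M^r\}$. By induction on $k\le r$ we define $h$ on $B^k$ and intended labels $\lambda$ on $B^{k+1}$, so that for all $\ov b\in B^k$:
\begin{itemize}
\item[$(*)$] the map $b\mapsto\lambda(\ov bb)$ has image $\{\ell(h(\ov b)a)\mid a\in A\}$, and it takes each of these values at least $M^{r-k}$ times.
\end{itemize}
For $k=0$, let $\lambda(b)$ be the first coordinate of $b$. Suppose that $(*)$ holds for $\ov b$, with $k<r$, and write $\ov a=h(\ov b)$. Let $A_0$ contain one element $a$ for each value of $\ell(\ov aa)$. Lemma~\ref{graph}, applied to $e(a,a')=\ell(\ov aaa')$, gives a set $D\supseteq A_0$ of size at most $M$ and a labelling $e'$ of $D$ such that
\begin{equation}\label{rows}
\{e'(d,d')\mid d'\in D\}=\{\ell(\ov ada)\mid a\in A\}\qquad\text{for all } d\in D.
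\end{equation}
For each label $t$, distribute the elements $b$ with $\lambda(\ov bb)=t$ evenly among the elements $d\in D$ with $\ell(\ov ad)=t$. This gives a map $g\colon B\to D$ with $\ell(\ov ag(b))=\lambda(\ov bb)$, under which every $d\in D$ has at least $M^{r-k-1}$ preimages. Put
\[h(\ov bb)=\ov a\,g(b)\qquad\text{and}\qquad\lambda(\ov bbc)=e'(g(b),g(c)).\]
By \eqref{rows}, $(*)$ holds for $\ov bb$. This completes the construction, and $\ell(h(\ov b))=\lambda(\ov b)$ whenever $1\le|\ov b|\le r$.

We check the conditions of Lemma~\ref{pull}. Condition $(\exists)$ follows from $(*)$. Condition $(s)$ holds because $\lambda(\ov bcb)$ is the reverse of $\lambda(\ov bbc)$. For $(C)$, note that by \eqref{rows} the first component of $\lambda(\ov bcb)$ is $\tp(g(c))$, so this is also the last component of $\lambda(\ov bbc)$. Thus $h(\ov bbc)$ and $h(\ov bc)$ end in elements of the same type. By induction on length, this is the type of $h(c)$.
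\end{proof}

The following remark is not needed for Theorem~\ref{main}. It shows that the exponent $n^2$ in row 3 is optimal.

\begin{remark}\label{sharp}
Let unary symbols $P_1,\dots,P_d$ give each element a $d$-bit number, and let $X_k$ and $Y_k$ be $k$-ary symbols. Consider the following universally closed requirements.
\begin{enumerate}
\item For each element there is one whose number is larger by one, modulo $2^d$.
\item $\exists X_{d+1}$, and $\exists sX_{k+1}\to X_k$ for $2\le k\le d$.
\item $sX_k\to\neg\exists C(\neg sY_{k+1},P_1)$ and $Y_k\to\neg\exists C(\neg sY_{k+1},\neg P_1)$ for $2\le k\le d+1$.
\item $\neg(\exists C(Y_{d+2},P_i)\cap\exists C(Y_{d+2},\neg P_i))$ for $1\le i\le d$.
\end{enumerate}
The first is written as in Theorem~\ref{hard}, with constant length per bit, since bit $i+1$ changes iff bit $i$ changes from $1$ to $0$. Sharing the leading universal quantifiers, we obtain a term of size $O(d)$.

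It has a model whose elements are the sequences of $d$ numbers, each numbered by its first member. Let $X_{k+1}(a_1\dots a_ky)$ say that $y$ begins with the numbers of $a_1,\dots,a_k$, and take the least relations $Y_k$ that satisfy (3).

In any model, (1) and (3) put each set $\{x\mid X_k(\ov uxy)\}$ inside a set $\{x\mid Y_{d+2}(\ov vx)\}$. By (4), its members all have the same number. Fix one element for each number. For each sequence $a_1\dots a_d$ of these elements, (2) gives a $y$ with $X_{k+1}(a_1\dots a_ky)$ for all $1\le k\le d$. This $y$ determines $a_1$, then $a_2$, and so on. Hence the model has at least $2^{d^2}$ elements.

The domain proposed in the proof of \cite[Theorem 6.4]{J} consists of triples of a $1$-type, an existential requirement and a residue modulo $3$. Here it would have only $2^{O(d)}$ elements. The gap in that proof is that it fixes the atoms true of a swapped tuple without regard to those true of its prefix.
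\end{remark}

\section{One-dimensional logics}

In this section we prove the upper bounds in rows 6 and 1. For row 6, only the last two entries of a tuple need care, and the others can be mapped one at a time.

\begin{theorem}
A satisfiable term of $\GRA(s,E,\neg,\dcap,\exists_1,\exists_0)$ has a model of size $2^{O(n)}$.
\end{theorem}
\begin{proof}
Let $\fA\models\cT$. In this proof we number the entries of tuples from the right. Start with sets $A_1,\dots,A_r$, each consisting of one element of each type $\tp(a)$. Process the subterms $\exists_1\cP$ with $\cP$ of arity $k\ge3$, in decreasing order of $k$, as follows. For each $a\in A_k$ satisfying $\exists_1\cP$, choose a tuple $aa_{k-1}\dots a_1$ satisfying $\cP$, and add $a_j$ to $A_j$ for all $j<k$. Each subterm at most doubles $\max_j|A_j|$, so in the end $|A_j|\le4^n$. The set $A_k$ does not change once arity $k$ is reached.

Apply Lemma~\ref{graph} to $e(a,b)=\ell(ab)$ and $A_0=A_1\cup\dots\cup A_r$. This gives $B$, of size $2^{O(n)}$, and $e'$. Put $h(b)=b$, and put $h(bc)=bc$ if $b=c$ or $b,c\in A_0$. Order each remaining two-element subset of $B$ as $b,c$, choose $a\ne b$ with $\ell(ba)=e'(b,c)$, and put $h(bc)=ba$ and $h(cb)=ab$. Then $\ell(h(bc))=e'(b,c)$ for all pairs. Since palettes are preserved, the entries of $h(bc)$ have the types of $b$ and $c$. Finally, choose type-preserving maps $g_j\colon B\to A_j$ that fix $A_j$ pointwise, and put
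\[h(b_k\dots b_1)=g_k(b_k)\dots g_3(b_3)\,h(b_2b_1).\]

Conditions $(E)$ and $(s)$ hold because they hold for pairs. Condition $(\dcap)$ holds because $h$ commutes with taking suffixes of length other than one and preserves the type of the last entry.

Condition $(\exists)$ holds for $\exists_0$ because $B$ contains an element of every type. It holds for $\exists_1\cP$ with $\cP$ binary because the pairs $h(bc)$ with $c\in B$ have exactly the labels $\ell(ba)$ with $a\in A$. So let $\cP$ have arity $k\ge3$. The elements $b$ and $g_k(b)$ agree on $\exists_1\cP$. If $\cP$ holds of some $h(b\ov c)$, then $g_k(b)$ satisfies $\exists_1\cP$, being the first entry of this tuple. Conversely, if $g_k(b)$ satisfies $\exists_1\cP$, then we chose a tuple $g_k(b)\ov c$ satisfying $\cP$, and it equals $h(b\ov c)$. Lemma~\ref{pull} applies.
\end{proof}

For row 1 we use the observation of \cite{J} that a few witness tuples suffice to complete a model.

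\begin{theorem}
A satisfiable term of $\GRA(E,\neg,\cap,\exists_1,\exists_0)$ has a model of size at most $n^2$, and satisfiability is in \textsc{NP}.
\end{theorem}
\begin{proof}
Each $\exists_1$ or $\exists_0$ is a block of at most $r$ operators $\exists$, so Theorem~\ref{eq} gives a model of size at most $nr+1\le n^2$.

Call two tuples \emph{alike} if they have the same length and the same first entry, and both or neither end in two equal entries. Guess a set $A$ of size at most $n^2$, a polynomially large set $W$ of tuples that meets each of the at most $2r|A|+1$ classes of alike tuples of length at most $r$, and truth values for the relation symbols on $W$. Evaluate the subterms on $W$, letting projections range only over tuples in $W$. Accept if $\cT$ comes out true.

If $\cT$ has a model on $A$, include in $W$ a witness tuple for each element and each subterm $\exists_1\cP$ that holds of it. The evaluation then returns the actual truth values, so we accept.

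Conversely, given an accepting guess, let $h$ fix $W$ and send every other tuple to a member of $W$ alike to it. Let $R$ hold of $\ov b$ iff it was guessed true of $h(\ov b)$. The map $h$ satisfies $(E)$, fixes tuples of length at most one, and maps the tuples starting with $a$ onto the members of $W$ starting with $a$. By induction, a subterm therefore holds of $\ov b$ iff it was evaluated as true of $h(\ov b)$. In particular $\cT$ holds.
\end{proof}

\section{Undecidable fragments}

It is $\Pi^0_1$-hard to decide whether $\mathbb N\times\mathbb N$ has a tiling with given tiles and relations $\mathsf H,\mathsf V$ \cite{BGG}. We use a variant of the encoding for Kahr's class \cite{BGG}, which \cite{J} uses for row 9. The same sentence also settles rows 7 and 8.

\begin{theorem}
Satisfiability is $\Pi^0_1$-hard for $\GRA(p,\neg,\cap,\exists)$, $\GRA(p,\neg,\dcap,\exists_1,\exists_0)$ and $\GRA(s,\neg,\dcap,\exists)$.
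\end{theorem}
\begin{proof}
Take binary symbols $N$ and $P_t$, one for each tile $t$. Consider the sentence $\forall x\exists y\,N(x,y)\land\forall x\forall y\forall z\,\chi$, where $\chi$ says that exactly one $P_t(x,y)$ holds and that
\[N(x,y)\to\bigvee_{(t,u)\in\mathsf H}\bigl(P_t(x,z)\land P_u(y,z)\bigr)\land\bigvee_{(t,u)\in\mathsf V}\bigl(P_t(z,x)\land P_u(z,y)\bigr).\]
A tiling gives a model on $\mathbb N$ with $N$ the successor relation. Conversely, a model contains an $N$-chain $a_0,a_1,\dots$, and placing $t$ at $(i,j)$ when $P_t(a_i,a_j)$ holds gives a tiling.

All three algebras can express the two quantifier prefixes, and the converse of a binary symbol $R$ is $pR$ or $sR$. So it suffices to turn a binary term $\cP$ into ternary terms in $x,y,z$ that apply it to each of the three pairs of variables, in some order. Padding gives $\cP(x,y)$, and $\cP\dcap(S\cup\neg S)$ with a ternary symbol $S$ gives $\cP(y,z)$. In the first algebra we use padding, in the second we use $\dcap$, and in both cases $p$ rotates the result to the other two pairs. In the third algebra we have both, and applying $s$ to the padded term gives $\cP(x,z)$.
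\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Conclusion}

We have obtained all the small models behind the classification by pulling back a given model along a map between tuples. Without the swap this requires only a choice of injections or representatives, and with the swap it requires one lemma about palettes. The method does not decide row 5: that logic lacks the finite model property \cite{J}, and we leave its decidability aside.

\end{document}
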